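\documentclass[12pt, reqno]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Failure of Birkhoff's estimate]{Failure of Birkhoff's estimate for multi-dimensional Finsler billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex plane billiard, Euclidean or Finsler, has at least $2\varphi(n)$ oriented trajectories of least period $n\ge 3$. For prime $n$, lower bounds linear in $n$ are known in all dimensions. We show that for composite $n$ the Finsler analogue of these bounds is false. If $n>m$ has a prime factor not exceeding $(m+1)/2$, then some convex Finsler table of dimension $m+1$ has fewer than $(m+1)^2$ trajectories of least period $n$. In dimensions $4$ and $5$, for every even $n\ge 4$, there is a table with exactly four.
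\end{abstract}

\maketitle

\section{\bf Introduction}

A periodic billiard trajectory is called {\it primitive} if it is not a repetition of a shorter one. We count trajectories with their orientation, up to a cyclic shift of the reflection points. By a theorem of G.D. Birkhoff \cite{Bi}, a strictly convex plane billiard has two $n$-periodic trajectories for each rotation number $k/n$ in lowest terms. Thus it has at least $2\varphi(n)$ primitive ones for $n\ge3$, where $\varphi$ is Euler's function.

The corresponding question for a convex body in $\R^{m+1}$ is Problem C of M. Farber \cite{F1}. It was treated by topological methods in \cite{Ba}, \cite{FT}, \cite{F2} and \cite{Kar}. For odd prime $n$, R. Karasev \cite{Kar} obtained the bound $(m-1)(n-1)+2$. For composite $n$, estimates of this kind count repeated trajectories together with primitive ones. M. Mazzucchelli \cite{Ma} developed an iteration theory to separate them, and found infinitely many distinct trajectories whose periods are powers of a given prime. This leaves the following problem.

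{\bf Problem:} {\it Is the number of primitive $n$-periodic trajectories of a convex table of dimension $m+1$ bounded below by a function of $m$ and $n$ which tends to infinity with $n$?}

The natural setting for the topological method is that of Finsler billiards, introduced by E. Gutkin and S. Tabachnikov \cite{GT}. The configuration space and the variational principle are the same as in the Euclidean case. Birkhoff's theorem remains true for $m=1$. For $m\ge2$ and odd prime $n$, P. Blagojevi\'c, M. Harrison, S. Tabachnikov and G. Ziegler \cite{BHTZ} proved that there are at least $(m-1)(n-1)+1$ trajectories.

We show that in this setting the answer to the Problem is negative. The term {\it Finsler table} is explained in Definition \ref{table}.

\begin{theorem}\label{main}
Let $m\ge 3$ and $r=[(m+1)/2]$. Suppose that $n\ge 2r$ has a prime factor not exceeding $r$. Then there exists a Finsler table of dimension $m+1$ which has fewer than $(m+1)^2$ primitive $n$-periodic billiard trajectories.

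For $m=3$ or $m=4$ and any even $n\ge 4$, there exists a Finsler table with exactly four primitive $n$-periodic trajectories.
\end{theorem}

The theorem covers all large even periods in every dimension $m+1\ge4$. The density of the set of periods which it covers tends to $1$ as $m\to\infty$. Hence the restriction to prime periods in \cite{BHTZ} is essential if one counts primitive trajectories.

The round ball illustrates the mechanism. Its $n$-periodic trajectories of rotation number $k/n<1/2$ form a Stiefel manifold. When $k$ is coprime to $n$, the group $\Z_n$ acts freely on this manifold, and primitive trajectories survive any sufficiently small perturbation. We will construct a table on which, with a bounded number of exceptions, the $n$-periodic trajectories form spheres $S^{2r-1}$, each containing $r$ {\it consecutive} rotation numbers. One of these fractions is reducible, so each sphere contains repeated trajectories. A suitable perturbation destroys all the other trajectories on the sphere.

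The construction builds on three known ideas. We deform a metric by a Killing field, as in the examples of A. Katok \cite{Kat}, \cite{Zi}. We merge critical points along arcs in a level set, following F. Takens \cite{Ta}. Finally, we use a theorem of D. Burago and S. Ivanov \cite{BI} to realize a perturbation of the length function by a metric.

Our metrics depend on $n$ and are not reversible. {\it We do not settle the Problem for Euclidean tables.} Theorem \ref{main} shows that a positive answer for them would have to use reversibility or some other property that general Finsler tables lack. We also do not decide whether primitive $n$-periodic trajectories can be absent altogether.

\section{\bf Finsler billiards and perturbations of the length function}

Finsler metrics are assumed to be smooth, with quadratically convex unit spheres.

\begin{definition}\label{table}
A {\it Finsler table} is a closed ball $T\subset\R^{m+1}$ with a Finsler metric, such that the boundary $X=\partial T$ is strictly convex with respect to the geodesics, there is a unique geodesic from any point to any other point, and there are no conjugate points.
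\end{definition}

These are the {\it simple} metrics of \cite{BI}. Uniqueness follows from the other two conditions. Indeed, two geodesics with common ends would be strict local minima of the energy, and the mountain pass between them would be a geodesic with a conjugate point.

Let $G(X,n)\subset X^{\times n}$ be the cyclic configuration space, given by $x_i\ne x_{i+1}$ for $i\in\Z_n$. The distance $d(x,y)$ is smooth on $G(X,2)$. The $n$-periodic billiard trajectories are the critical points of
\[
L:G(X,n)\to\R,\qquad L(x_1,\dots,x_n)=\sum_{i\in\Z_n}d(x_i,x_{i+1}),
\]
see \cite{GT}, \cite{BHTZ}. Equivalently, a reflection preserves the restriction of the momentum to $TX$. The {\it billiard map} $\Psi$ is given by
\[
\Psi(x,-\partial_xd(x,y))=(y,\partial_yd(x,y)).
\]
It is a diffeomorphism of an open disc bundle $\B\subset T^\ast X$. The correspondence $(x,y)\mapsto(x,-\partial_xd)$ identifies $G(X,2)$ with $\B$. Critical points of $L$ correspond to fixed points of $\Psi^n$. Since $\partial_x\partial_yd$ is invertible, the kernel of the Hessian of $L$ corresponds to $\ker(D\Psi^n-1)$.

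We call a closed submanifold $V\subset\Fix\Psi^n$ {\it nondegenerate} if
\[
\ker(D\Psi^n-1)=TV\quad\mbox{along } V.
\]
It then determines a critical submanifold of $L$ which is nondegenerate in the sense of Bott.

\begin{theorem}[Burago and Ivanov \cite{BI}]\label{realize}
Let $d$ be the boundary distance function of a Finsler table, and let $U$ be a neighborhood of the diagonal in $X\times X$. Any sufficiently $C^\infty$-small perturbation of $d$ which coincides with $d$ on $U$ is the boundary distance function of a Finsler table.
\end{theorem}

The next statement is a form of the usual perturbation argument for a critical manifold. We need it for functions with degenerate critical points.

\begin{proposition}\label{perturb}
Suppose that $\Fix\Psi^n$ is the disjoint union of a finite set $Z$ and finitely many $\Psi$-invariant nondegenerate closed manifolds. Let $V$ be the union of these manifolds, and let $F:V\to\R$ be a smooth $\Psi$-invariant function. Then there is a Finsler table whose $n$-periodic sequences of reflection points are exactly those determined, on the original table, by the points of $Z$ and by the critical points of $F$.
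\end{proposition}

\begin{proof}
View $V$ as a subset of $G(X,2)$. Let $\pi$ be a smooth retraction of a tubular neighborhood onto $V$. Choose a smooth function $f$ on $G(X,2)$ which equals $F\circ\pi$ near $V$ and has compact support disjoint from $Z$. By Theorem \ref{realize}, for small $\varepsilon>0$ the function $d+\varepsilon f$ belongs to a Finsler table. Its length function is
\[
L+\varepsilon\hat f,\qquad\mbox{where}\quad \hat f=\sum_{i} f(x_i,x_{i+1}).
\]

The critical points with no pair $(x_i,x_{i+1})$ in the support of $f$ are those given by $Z$. As $\varepsilon\to0$, the new billiard map converges to $\Psi$ uniformly on compact sets. Therefore all other critical points approach the critical manifold of $L$ determined by $V$.

Near this manifold use coordinates $(v,y)$, where $v\in V$ and $y$ is a normal vector. By nondegeneracy,
\[
|\partial_yL|\ge c|y|,\qquad \partial_vL=O(|y|^2),
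\]
with $c>0$. Since $F$ is invariant, we have $\hat f=\sum_iF\circ\pi_i$, where $\pi_i=\Psi^{1-i}\pi(x_i,x_{i+1})$ satisfies $\pi_i(v,0)=v$. Hence
\[
\partial_y\hat f=O(|dF(v)|+|y|),\qquad \partial_v\hat f=n\,dF(v)+O(|y|).
\]
At a critical point of $L+\varepsilon\hat f$, the $y$-equation gives $|y|\le C\varepsilon|dF(v)|$. The $v$-equation then gives
\[
\varepsilon n|dF(v)|\le C|y|^2+C\varepsilon|y|\le C'\varepsilon^2|dF(v)|.
\]
For small $\varepsilon$ this forces $dF(v)=0$ and $y=0$. Conversely, all such points are critical.
\end{proof}

\section{\bf Invariant functions on spheres}

A point of a $\Z_n$-manifold will be called {\it free} if its stabilizer is trivial.

\begin{proposition}\label{function}
Let $r\ge 2$, and let a generator of $\Z_n$ act on $S^{2r-1}\subset\C^r$ by multiplying the $j$-th coordinate by $\exp(2\pi ik_j/n)$. If some $k_j$ is not coprime to $n$, then there is a smooth invariant function on $S^{2r-1}$ with no free critical points.
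\end{proposition}

\begin{proof}
We may assume that $e=n/\gcd(k_1,n)<n$. Let $w$ denote the first coordinate. The function $\re w^e$ is invariant, and no point of the circle $|w|=1$ is free. If $e=1$ we take $\re w$. Suppose that $e\ge2$.

{\it Step 1.} Write the points with $|w|<1$ as $(w,\sqrt{1-|w|^2}\,v)$, where $v\in S^{2r-3}$. Choose an invariant Morse function $g$ on $S^{2r-3}$, taking distinct values on distinct critical orbits. Choose a smooth function $\chi$ equal to $1$ on $[0,1/3]$ and to $0$ on $[2/3,1]$. Set
\[
F_0=\re w^e+\delta\chi(|w|)g(v).
\]
For small $\delta>0$ the function $F_0$ has finitely many critical points. They are the points with $w^e=\pm1$, and the points $(0,v)$ with $dg(v)=0$.

Let $(0,v)$ be a free critical point. Keeping $v$ fixed, consider the curve
\[
w=\rho\exp(i\phi),\qquad
e\phi=\arccos\frac{\delta g(v)(1-\chi(\rho))}{\rho^e},\qquad 0\le\rho<1,
\]
where $e\phi=\pi/2$ for $\rho\le1/3$. This smooth ray starts at $(0,v)$, consists of free points, and converges to a point of the circle $|w|=1$. The function $F_0$ equals $\delta g(v)$ along it. Choose one such ray for each orbit of free critical points, and let $\Gamma$ be the union of all translates of the chosen rays.

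{\it Step 2.} Let $S_0$ be the set of free points. The image of $\Gamma$ in the manifold $S_0/\Z_n$ is a finite union of disjoint properly embedded rays. Removing such a ray does not change the diffeomorphism type of a manifold, and the diffeomorphism may be taken to be the identity outside any given tubular neighborhood of the ray. Take these neighborhoods disjoint, and so thin that their closures contain no non-free points other than the limit points of the rays. Lifting, we obtain an equivariant diffeomorphism
\[
h:S_0\to S_0-\Gamma .
\]

Define $F_1=F_0\circ h$ on $S_0$, and $F_1=F_0$ elsewhere. Then $F_1=F_0$ near every non-free point, except the limit points of the rays. The function $F_1$ is continuous at such a limit point $z$ as well. Indeed, if $z_i\to z$ inside the neighborhood of a ray, then $h(z_i)$ can accumulate only on the closure of that ray, where $F_0=F_0(z)$.

Thus $F_1$ is continuous and invariant. It is smooth and has no critical points outside a finite invariant set $Z_1$ of non-free points.

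{\it Step 3.} Multiply $\nabla F_1$ by a smooth invariant function which is positive outside $Z_1$ and decays sufficiently fast at $Z_1$. We get a smooth invariant vector field $Y$ with zero set $Z_1$. The function $F_1$ strictly increases along its nonconstant trajectories, and $Z_1$ is finite. Hence the chain recurrent set of $Y$ is $Z_1$, see \cite{Co}, Chapter II.

For any smooth vector field on a closed manifold there is a smooth function whose derivative along the field is positive outside the chain recurrent set. This is the smooth form of Conley's theorem, see \cite{FKLZ}. Apply it to $Y$ and average the resulting function over $\Z_n$. The average has no critical points outside $Z_1$.
\end{proof}

\section{\bf Construction of the model table}

Let $m$, $r$ and $n$ be as in Theorem \ref{main}.

\subsection{}
Write $\R^{m+1}$ as $\C^r$ or $\C^r\oplus\R$. Set
\[
a_j=(-1)^{j+1}\,\frac{2j-1}{4},\qquad j=1,\dots,r.
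\]
The $2r$ numbers $\pm a_j$ are distinct. The numbers $a_j-1/4$, namely $0,-1,1,-2,\dots$, form a set of $r$ consecutive integers. Let $Q_s$ be the rotation which multiplies the $j$-th complex coordinate by $\exp(2\pi isa_j/n)$ and fixes the summand $\R$.

We write points of $T^\ast S^m$ as $(x,\eta)$, and put $\Lambda=|\eta|$. The Hamiltonian flow of $\Lambda$ will be denoted by $\Phi_\theta$. It turns the frame $(x,\eta/\Lambda)$ through the angle $\theta$ in its own plane. The action of $Q_s$ on $T^\ast S^m$ is the Hamiltonian flow of $J=\eta(K(x))$, where $K$ is the vector field generating $Q_s$. The functions $\Lambda$ and $J$ Poisson commute.

Choose a number $t_0$ with
\begin{equation}\label{t0}
\frac{\pi(2r-1)}{8}<t_0<r,\qquad t_0\notin\Z\pm\frac14,
\end{equation}
and such that for each $t\in(0,t_0)$ at most one of the $2r$ numbers
\begin{equation}\label{freq}
t\pm a_j\sin\frac{\pi t}{2t_0}
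\end{equation}
is an integer. The last condition excludes only countably many $t_0$. Indeed, there are countably many pairs $(t,s)$ for which two of the numbers $t\pm a_js$ are integers, and each of them lies on the curve $s=\sin(\pi t/2t_0)$, $0<t<t_0$, for at most one $t_0$. Set $\kappa=2t_0/n<1$.

\subsection{}
We begin with a Riemannian cone, smoothed at its vertex. Let $k$ be a smooth even function on $\R$ with
\[
k(0)=1,\qquad k'<0\ \mbox{ on }(0,1),\qquad k=\kappa\ \mbox{ on }[1,\infty).
\]
On the ball $T=\{\rho\le R\}$, where $\rho$ is the polar radius and $R$ is large, consider the smooth metric
\[
g=k(\rho)^2d\rho^2+\rho^2g_{S^m}.
\]
The derivative of $\rho$ with respect to the radial arc length is $1/k$, which is nondecreasing and at least $1$. Hence $g$ has nonpositive curvature and $\partial T$ is strictly convex. We identify $\partial T$ with $S^m$.

Consider a chord on which the minimum of $\rho$ is $\lambda$. By Clairaut's relation, it subtends the angle
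\[
\theta_R(\lambda)=\theta_\infty(\lambda)-2\kappa\arcsin\frac\lambda R,
\qquad
\theta_\infty(\lambda)=2\int_0^{\pi/2}k\Big(\frac{\lambda}{\sin\phi}\Big)d\phi .
\]
Its length is $\ell=I_R+\lambda\theta_R$, where
\[
I_R(\lambda)=2\int_\lambda^Rk(\rho)\sqrt{1-\lambda^2/\rho^2}\,d\rho,\qquad I_R'=-\theta_R .
\]
We have $\theta_\infty=\pi\kappa$ for $\lambda\ge1$, and
\begin{equation}\label{twist}
\theta_\infty'(\lambda)=2\int_\lambda^\infty\frac{k'(\rho)\,d\rho}{\sqrt{\rho^2-\lambda^2}}<0
\qquad\mbox{for}\quad 0\le\lambda<1 .
\end{equation}
Moreover,
\[
\pi-\theta_\infty(\lambda)=2\lambda\int_0^\infty\frac{1-k(\sqrt{y^2+\lambda^2})}{y^2+\lambda^2}\,dy
\]
extends to a smooth odd function. Since $I_R(0)-2\kappa R$ does not depend on $R$, we obtain
\begin{equation}\label{SR}
I_R(\lambda)=2\kappa R-\pi\lambda+S_R(\lambda),
\end{equation}
where the $S_R$ are smooth even functions which converge, with all derivatives, on bounded intervals as $R\to\infty$.

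\subsection{}
Next we add a rotating wind. Put $\omega=1/(2\kappa R)$. By (\ref{t0}), the Killing field $\omega K$ satisfies
\[
|\omega K|_g\le\omega R\,\frac{2\pi|a_r|}{n}=\frac{\pi|a_r|}{2t_0}<1
\]
on $T$. Hence $H=|p|_g+\omega J$ is the dual norm of a Finsler metric. Its two summands Poisson commute. So its unit speed geodesics are the curves $Q_{\omega\tau}\gamma(\tau)$, where $\gamma$ is a unit speed geodesic of $g$.

The radius $\rho$ behaves along these curves exactly as along $\gamma$, and the boundary remains strictly convex. There are no conjugate points. Indeed, at time $\tau>0$ the variations of the initial direction span the $g$-orthogonal complement of $Q_{\omega\tau}\dot\gamma$. The velocity $Q_{\omega\tau}\dot\gamma+\omega K$ is transversal to this hyperplane because $|\omega K|_g<1$.

The billiard map of this table is
\begin{equation}\label{wind}
Q_{\omega\ell(\lambda)}\circ\Phi_{\theta_R(\lambda)},\qquad\mbox{where}\quad\lambda=\frac{\Lambda}{1-\omega J}.
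\end{equation}
Consider the function
\[
I(\Lambda,J)=(1-\omega J)I_R(\lambda)=2\kappa R-J-\pi\Lambda+(1-\omega J)S_R(\lambda).
\]
Its partial derivatives are $-\theta_R(\lambda)$ and $-\omega\ell(\lambda)$. Thus (\ref{wind}) is the time one map of the Hamiltonian $-I$. The term $\pi\Lambda$ contributes the antipodal map, and the other terms are smooth also at $\eta=0$.

\subsection{}
For chords passing near the center, the parameter $\omega\ell$ in (\ref{wind}) is close to $1$. We now make it exactly equal to $1$.

Choose $\Lambda_1<\Lambda_2<1$ so close to $1$ that
\begin{equation}\label{gap}
\frac{n\theta_\infty(\Lambda)}{2\pi}\notin\Z\pm\frac14\qquad\mbox{for all}\quad\Lambda\ge\Lambda_1 .
\end{equation}
This is possible since the left side equals $t_0$ for $\Lambda\ge1$. Let $\psi(\Lambda)$ be a smooth function equal to $1$ near $[0,\Lambda_1]$ and to $0$ for $\Lambda\ge\Lambda_2$. Set
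\[
E=\psi(\Lambda)\left[S_R(\Lambda)-(1-\omega J)\,S_R\Big(\frac{\Lambda}{1-\omega J}\Big)\right].
\]
This is a smooth function on $T^\ast S^m$, and $E\to0$ in $C^\infty$ as $R\to\infty$.

Over the shell $2\le\rho\le3$, the part of the hypersurface $H=1$ with $\Lambda\le1$ consists of two graphs
\[
p_\rho=\pm P,\qquad P=\kappa\sqrt{(1-\omega J)^2-\Lambda^2/\rho^2}.
\]
Fix a smooth function $b(\rho)$, supported in $(2,3)$, with integral $1/2$. On both graphs replace $P$ by $P+\sigma b(\rho)E$, where $0\le\sigma\le1$. For large $R$, the fibers of the new hypersurface over the shell are $C^2$-close to the unit cospheres of $g$. So it is the unit cosphere bundle of a Finsler metric. The metric with $\sigma=1$ will be called the {\it model}.

\begin{proposition}\label{model}
For large $R$ the model is a Finsler table. Its billiard map $\Psi$ preserves $\Lambda$ and has the following properties.
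\begin{enumerate}
\item[(a)] For $\Lambda\le\Lambda_1$ we have $\Psi=Q_1\circ\Phi_{\theta_R(\Lambda)}$.
\item[(b)] For $\Lambda\le2$ the map $\Psi$ converges in $C^\infty$ to $Q_1\circ\Phi_{\theta_\infty(\Lambda)}$ as $R\to\infty$.
\item[(c)] For $\Lambda\ge2$ we have $\Psi=Q_s\circ\Phi_{2\pi t/n}$, where
\[
t=\frac{2t_0}{\pi}\arccos\frac{\lambda}{R}\in(0,t_0),\qquad s=\sin\frac{\pi t}{2t_0}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
On the graph $\pm p_\rho=P+\sigma bE$, take $\pm\rho$ as the time along a geodesic. Then $(x,\eta)$ moves under the Hamiltonian $-P-\sigma bE$, which is a function of $\rho$, $\Lambda$ and $J$. So $\Lambda$ and $J$ are conserved, and all the flows involved commute. A chord with $\Lambda\le\Lambda_2$ crosses the shell twice. Therefore the new billiard map is the time one map of $-I-\sigma E$.

For $\Lambda\le\Lambda_1$ formula (\ref{SR}) gives $I+E=I_R(\Lambda)-J$, which proves (a). Statement (b) follows from $\omega\to0$, $E\to0$ and the convergence of $S_R$. It holds uniformly in $\sigma$. If $\Lambda\ge2$, then $\lambda\ge\Lambda/(1+\Lambda/R)>1$. The chord then stays in the conical part, so
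\[
\theta_R=2\kappa\arccos(\lambda/R),\qquad \ell=2\kappa\sqrt{R^2-\lambda^2},
\]
and (c) follows from (\ref{wind}).

It remains to exclude conjugate points. Only the chords with $\Lambda\le\Lambda_2$ have changed. For the limit map in (b), the final point of a chord is
\[
y=Q_1\Big(x\cos\theta_\infty(\Lambda)+\frac{\eta}{\Lambda}\sin\theta_\infty(\Lambda)\Big).
\]
The singular values of $\partial y/\partial\eta$ are $|\theta_\infty'(\Lambda)|$ and $\sin\theta_\infty(\Lambda)/\Lambda$. At $\Lambda=0$ they all equal $|\theta'_\infty(0)|$. By (\ref{twist}) they are bounded away from zero on $[0,\Lambda_2]$. Hence, for large $R$ and all $\sigma\in[0,1]$, the ends of a chord are not conjugate. The Morse index of a chord is therefore independent of $\sigma$, and it vanishes for $\sigma=0$. So there are no conjugate points for $\sigma=1$.
\end{proof}

\section{\bf Periodic trajectories of the model table}

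\begin{proposition}\label{periodic}
For large $R$ the set $\Fix\Psi^n$ of the model is the disjoint union of the following invariant sets:
\begin{enumerate}
\item[(i)] at most two points, of period $2$;
\item[(ii)] finitely many nondegenerate spheres $S^{2r-1}$, on each of which $\Psi$ acts as in Proposition \ref{function}, with $\{k_1,\dots,k_r\}$ a set of $r$ consecutive integers;
\item[(iii)] fewer than $2r^2$ nondegenerate circles, on which $\Psi$ acts by rotations.
\end{enumerate}
If $r=2$ and $t_0<5/4$, there are exactly two circles, and each is rotated through the angle $2\pi/n$.
\end{proposition}

\begin{proof}
On the zero section $\Psi=-Q_1$. The rotation $Q_1^n$ acts on $\C^r$ as multiplication by $i$. So the only possible fixed points of $\Psi^n$ on the zero section are the two unit vectors of the summand $\R$. They have period $2$.

Suppose now that $\eta\ne0$. Encode the frame $(x,\eta/\Lambda)$ by the vector
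\[
\zeta=x\otimes1-(\eta/\Lambda)\otimes i\ \in\ \R^{m+1}\otimes_{\R}\C .
\]
This identifies orthonormal 2-frames with isotropic vectors of norm $\sqrt2$. The map $\Phi_\theta$ becomes multiplication by $\exp(i\theta)$. The map $Q_s\circ\Phi_{2\pi t/n}$ becomes a unitary operator with $2r$ isotropic eigenlines, on which its eigenvalues are
\begin{equation}\label{eigen}
\exp\big(2\pi i(t\pm a_js)/n\big),\qquad j=1,\dots,r.
\end{equation}
The $r$ lines with a given sign span an isotropic subspace. If $m$ is even there is one more eigenline, which is not isotropic and has eigenvalue $\exp(2\pi it/n)$. The $n$-periodic frames are the isotropic vectors of norm $\sqrt2$ fixed by the $n$-th power of this operator. We consider three ranges of $\Lambda$.

{\it Case $0<\Lambda\le\Lambda_1$.} Here $s=1$, and $t=n\theta_R(\Lambda)/2\pi$ has negative derivative in $\Lambda$. All $a_j$ are congruent to $1/4$ modulo $1$. So periodic frames exist exactly when $t\in\Z\mp1/4$, which happens for finitely many $\Lambda$. They then fill the sphere in one of the two isotropic subspaces. By (\ref{eigen}), the map $\Psi$ acts on it with $k_j=t\pm a_j$, and these are $r$ consecutive integers.

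{\it Case $\Lambda_1\le\Lambda\le2$.} By the same calculation and (\ref{gap}), the limit map in Proposition \ref{model}(b) has no $n$-periodic points on this compact invariant set. Hence $\Psi$ has none for large $R$.

{\it Case $\Lambda\ge2$.} By Proposition \ref{model}(c), periodic frames exist exactly when one of the numbers (\ref{freq}) is an integer. By the choice of $t_0$, only one of them is an integer at a time. In particular $t$ is then not an integer, for otherwise both $t+a_js$ and $t-a_js$ would be integers. So the periodic frames form a circle in a single eigenline.

By (\ref{t0}), each function (\ref{freq}) has positive derivative. It increases from $0$ to $t_0\pm a_j$ on $[0,t_0]$. The number of circles is therefore less than
\[
\sum_{j=1}^r\big((t_0+a_j)+(t_0-a_j)\big)=2rt_0<2r^2 .
\]
If $r=2$ and $3\pi/8<t_0<5/4$, then $t_0+1/4$ and $t_0+3/4$ lie in $(1,2)$, while $t_0-1/4$ and $t_0-3/4$ lie in $(0,1)$. Exactly two of the functions (\ref{freq}) take an integer value on $(0,t_0)$, and this value is $1$. The corresponding values of $\lambda$ are proportional to $R$, so both circles lie in the range $\Lambda\ge2$ for large $R$.

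Finally we check nondegeneracy. Near each sphere or circle, $(t,\zeta)$ is a system of coordinates, and $\Psi^n(t,\zeta)=(t,U_t\zeta)$ with $U_t$ unitary. A vector $(\delta t,\delta\zeta)$ is fixed by $D\Psi^n$ if and only if
\[
(1-U_t)\,\delta\zeta=2\pi i\,c\,\delta t\cdot\zeta .
\]
Here $c=1$ for a sphere, and $c$ is the derivative of the relevant function (\ref{freq}) for a circle. In both cases $c>0$. Since $U_t\zeta=\zeta$, the left side is orthogonal to $\zeta$ for the Hermitian product. Hence $\delta t=0$ and $U_t\,\delta\zeta=\delta\zeta$. This means that the vector is tangent to the sphere or circle.
\end{proof}

\section{\bf Proof of Theorem \ref{main}}

Take the model table with $R$ large. If $r=2$, choose $t_0<5/4$. Let $q\le r$ be a prime factor of $n$. We define an invariant function $F$ on the manifolds listed in Proposition \ref{periodic}.

On each sphere, one of the $r$ consecutive integers $k_j$ is divisible by $q$. Let $F$ be the function given by Proposition \ref{function}. Every critical point of $F$ on the sphere has least period smaller than $n$.

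On each circle, $\Psi$ is a rotation of some order $e$ dividing $n$. Let $F=\cos e\phi$, where $\phi$ is the angular coordinate. Its critical points form exactly two orbits of $\Psi$.

Now apply Proposition \ref{perturb}, with $Z$ the set of points in (i). We obtain a Finsler table whose $n$-periodic trajectories correspond to $Z$ and to the critical points of $F$. Those coming from $Z$ and from the spheres are not primitive. Each circle contributes at most two primitive trajectories. Their total number is therefore less than $4r^2\le(m+1)^2$.

If $m=3$ or $m=4$, then $r=2$. There are exactly two circles, both with $e=n$, and the table has exactly four primitive $n$-periodic trajectories. \qed

\end{document}
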